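\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\phi\varphi
\let\theta\vartheta
\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\Mc}{\mathbb{M}_c}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\lm}{\lambda^{+,*}_{\mathrm{min}}}
\newcommand{\wlm}{\widetilde{\lambda}^+_{\mathrm{min}}}
\newcommand{\Q}{Q^{*}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\Qs}{Q_{\mathrm{spin}}^{*}}
\newcommand{\wQs}{\widetilde{Q}_{\mathrm{spin}}}
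\newcommand{\La}{\Lambda}
\newcommand{\sLa}{\Lambda^*}
\newcommand{\wLa}{\widetilde{\Lambda}}
\newcommand{\Las}{\Lambda^{\mathrm{spin}}}
\newcommand{\sLas}{\Lambda^{\mathrm{spin},*}}
\newcommand{\wLas}{\widetilde{\Lambda}^{\mathrm{spin}}}

\begin{document}

\title{A direct proof of the relations between Yamabe type threshold constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surgery formulas for the smooth Yamabe invariant and for its spinorial
version contain threshold constants. Ammann and Gro\ss e showed that in most
dimensions both constants are infima of functionals, and that the spinorial one
is at least the scalar one. We give a short proof of their theorem, based on the
$L^2$-spectral gaps of the conformal Laplacian and the Dirac operator on the
model spaces. It uses neither surgery nor the $L^s$-spectral theory of the Dirac
operator.
\end{abstract}

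\maketitle

\section{Introduction}

On a closed manifold $N$ of dimension $m\geq 3$, minimize the total scalar
curvature among the unit volume metrics of a conformal class, and then take the
supremum over the conformal classes. The result is the smooth Yamabe invariant
$\sigma^*(N)$. Ammann, Dahl and Humbert \cite{ADH} proved that
\[ \sigma^*(N')\geq \min\{\sigma^*(N),\La_{m,k}\} \]
whenever $N'$ arises from $N$ by a surgery of dimension $k\leq m-3$. In
\cite{ADHspin} they proved a formula of the same shape, with a constant
$\Las_{m,k}$, for an invariant built from the Dirac operator. Both constants are
defined through solutions of nonlinear equations on the noncompact spaces
$\mH_c^{k+1}\times\mS^{m-k-1}$, which makes them hard to estimate.

Ammann and Gro\ss e \cite[Thm.~3.1]{AG} showed for $k\leq m-4$ and for
$k\leq m-3\leq 3$ that test functions may be used instead of solutions, and that
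$\Las_{m,k}\geq\La_{m,k}$. So the explicit lower bounds for $\La_{m,k}$ from
\cite{ADHsq,ADHlow} apply to $\Las_{m,k}$. Their proof, the only one we know,
has three substantial inputs. The solutions it needs are produced by applying
the surgery analysis of \cite{ADH} and \cite{ADHspin} to the sphere. The decay
of spinors comes from the computation of the $L^s$-spectrum of the Dirac
operator in \cite{AGLp}. The decay of functions comes from the
square-integrability theorem of \cite{ADHsq}.

The proof given here needs none of these. All questions of decay are settled by
one elementary Liouville lemma, and all solutions are produced by one
variational argument. Each of the two serves both operators. Apart from linear
elliptic theory and textbook facts about spinors and space forms, we only quote
the sharp Sobolev inequality on $\R^m$.

Several of the ingredients have a history. The Liouville lemma uses exponential
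weights in the manner of Agmon \cite{Agmon}, see also \cite{LW}. The balance
between spectral gap and volume growth behind it already appears, through an
ordinary differential inequality, in \cite[Sect.~3]{ADHsq}. The pointwise form
of Hijazi's inequality \cite{Hijazi} goes back to an idea of B\"ar and Moroianu
recorded in \cite[Prop.~3.4]{CGH}; it is also used in \cite{Gspin,AG}. The
explicit solutions for $c=1$ are those of \cite[Sect.~7]{AG}. Weighted
subcritical approximation, combined with blow-up and recentering by isometries,
is Gro\ss e's method \cite{Gscal,Gspin}, and dual functionals are familiar from
\cite{Lieb}. Our changes are as follows. We compare a subsolution with its Green
potential instead of estimating its decay. We run the approximation on the dual
functional, which only requires the $L^2$-inverse of the operator. Finally, we
use the spectral gap instead of the maximum principle to see that the limit is
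nonzero. This removes the curvature assumptions which keep the existence results
in \cite{Gscal,Gspin} and \cite[Sect.~10]{AG} from covering all model spaces.

Section~\ref{sec_prelim} contains the definitions and the linear theory, and the
theorem is stated in Section~\ref{sec_results}. Sections~\ref{sec_cut}
and~\ref{sec_hijazi} bound the nonlinear eigenvalues from below.
Sections~\ref{sec_one} and~\ref{sec_exist} construct solutions and finish the
proof.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations}
We always assume $m\geq 3$ and $0\leq k\leq m-2$, and we put
\[ n=m-k-1,\qquad a=4\frac{m-1}{m-2},\qquad p=\frac{2m}{m-2},\qquad
   q=\frac{2m}{m-1}. \]
The exponent conjugate to $t$ is $t^*$. We write $\langle\cdot,\cdot\rangle$ for
the real part of the pointwise scalar product and $(\cdot,\cdot)$ for its
integral. The Dirac operator is $D$. The conformal Laplacian is
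$L=a\Delta+\scal$ with $\Delta=\d^*\d$, and its quadratic form is
$E(v)=\int (a|\d v|^2+\scal\, v^2)$.

To treat both operators at once, let $P$ be $L$ or $D$, let $\ell\in\{2,1\}$ be
its order, and let $r=\frac{2m}{m-\ell}\in\{p,q\}$. Thus
$\frac{\ell}{m}=1-\frac2r$. The equation of interest is
\begin{equation}\label{EL}
  P\psi=\kappa|\psi|^{r-2}\psi,\qquad 0<\|\psi\|_r\leq 1 .
\end{equation}

\subsection{The model spaces}
For $c\in[0,1]$ let $\mH_c^{k+1}$ be the simply connected space form of
curvature $-c^2$, and let $\Mc=\mH_c^{k+1}\times\mS^n$ with the product metric
$g$. If $n=1$, the circle carries the bounding spin structure. The scalar
curvature of $\Mc$ is $n(n-1)-c^2k(k+1)$. The identity component of the isometry
group acts transitively, and its elements lift to the spinor bundle. Let
$\rho\colon\Mc\to[0,\infty)$ be the distance from a fixed point in the first
factor. Since $c\leq 1$,
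\begin{equation}\label{shell}
  \vol(A_R)\leq Ce^{kR}\qquad\text{for } A_R:=\{R\leq\rho\leq R+1\}.
\end{equation}

\subsection{Regularity theory}
If $P\phi\in L^t_{\rm loc}$ with $1<t<\infty$, then
$\phi\in W^{\ell,t}_{\rm loc}$, and on concentric balls $B'\Subset B$
\begin{equation}\label{inner}
  \|\phi\|_{W^{\ell,t}(B')}\leq
  C\big(\|P\phi\|_{L^t(B)}+\|\phi\|_{L^t(B)}\big).
\end{equation}
For fixed radii, the constants here and in the local Sobolev embeddings are
uniform on manifolds of uniformly bounded geometry. Together with the Schauder
estimates this shows that a continuous weak solution of \eqref{EL} is $C^\ell$,
and smooth where it is nonzero. We also use the embedding
$W^{1,2}(\Mc)\subset L^p(\Mc)$, which passes to spinors because
$|\d|\phi||\leq|\nabla\phi|$. See \cite{GT,Hebey} for these facts,
\cite[Ch.~3]{Ammann} for their spinorial versions, and \cite{Friedrich,Ginoux}
for the spin geometry used below.

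\subsection{Invertibility on the model spaces}

\begin{lemma}\label{gap}
All functions $v$ and spinors $\phi$ of class $W^{1,2}$ on $\Mc$ satisfy
\[ E(v)\geq a\Big(\frac{n-1}{2}\Big)^2\|v\|_2^2,\qquad
   \|D\phi\|_2\geq\frac n2\|\phi\|_2 . \]
\end{lemma}

\begin{proof}
By density we may take $v$ and $\phi$ in $C_c^\infty$. The spectrum of $\Delta$
on $\mH_c^{k+1}$ starts at $c^2k^2/4$, see \cite{McKean}, and
\[ a\frac{c^2k^2}{4}+\scal=(n-1)\Big(n-\frac{c^2k}{m-2}\Big)
   \geq(n-1)\Big(n-\frac{k}{m-2}\Big)=a\Big(\frac{n-1}{2}\Big)^2 . \]
Write $D=D_1+D_2$, where $D_i$ differentiates along the $i$-th factor. These
operators are symmetric and anticommute, so $\|D\phi\|_2\geq\|D_2\phi\|_2$. On
each sphere $\{x\}\times\mS^n$ the operator $D_2$ is a sum of copies of
$\pm D^{\mS^n}$, whose eigenvalues have modulus at least $n/2$.
\end{proof}

\begin{lemma}\label{green}
Let $P=D$, or let $P=L$ and $k\leq m-3$. Then $P$ has a symmetric inverse $G$ on
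$\Mc$ which is bounded as a map $L^2\to L^2$ and as a map $L^{r^*}\to L^r$. If
$P=L$, then $E(Gf)=(Gf,f)$, and $f\geq0$ implies $Gf\geq0$.
\end{lemma}

Here ``inverse'' means that $PGf=f$ weakly and $GP\phi=\phi$ for
$\phi\in C_c^\infty$.

\begin{proof}
Let $P=L$. By Lemma~\ref{gap}, $E^{1/2}$ is an equivalent norm on
$W^{1,2}\subset L^2\cap L^p$. So the Riesz representation theorem provides
$Gf\in W^{1,2}$ for $f$ in $L^2$ or $L^{p^*}$. If $f\geq0$, the negative part
$w_-$ of $w=Gf$ satisfies $E(w_-)=-(f,w_-)\leq0$ and hence vanishes.

The operator $D$ is essentially self-adjoint because $\Mc$ is complete. By the
Schr\"odinger--Lichnerowicz formula its closure has domain $W^{1,2}$. So
Lemma~\ref{gap} gives a bounded inverse $G\colon L^2\to W^{1,2}\subset L^p$. By
duality $G\colon L^{p^*}\to L^2$ is bounded. Riesz--Thorin interpolation halfway
between these two bounds gives $G\colon L^{q^*}\to L^q$.
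\end{proof}

The construction for $L$ also works on $\R^m$, with $\{w\in L^p: \d w\in L^2\}$
in place of $W^{1,2}$. It yields $G\colon L^{p^*}\to L^p$ with the same
properties, except for boundedness on $L^2$.

\subsection{Yamabe type constants}
We use the definitions of \cite{AG}. Test functions on a manifold $X$ define
\[ \Q(X)=\inf_{0\neq v\in C_c^\infty}\frac{E(v)}{\|v\|_p^2},\qquad
   \lm(X)=\inf_{\substack{\phi\in C_c^\infty\\ (D\phi,\phi)>0}}
   \frac{\|D\phi\|_{q^*}^2}{(D\phi,\phi)} . \]
Admissible spinors exist: if $\xi$ is a real function and
$({\rm i}\,\d\xi\cdot\phi,\phi)>0$, take $e^{{\rm i}\tau\xi}\phi$ with $\tau$
large. The proof of Lemma~\ref{green} shows $\Q(\Mc)>0$ for $k\leq m-3$. The
sharp Sobolev inequality \cite{Aubin,Talenti} states that
\begin{equation}\label{sobolev}
  \Q(\R^m)=m(m-1)\vol(\mS^m)^{2/m}.
\end{equation}
Solutions define three more constants, with $\inf\varnothing=\infty$.
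\begin{itemize}
\item $\wQ(\Mc)$ is the infimum of all $\mu\in\R$ for which $Lu=\mu u^{p-1}$ has
a solution $0\leq u\in C^2\cap L^\infty\cap L^2$ with $\|u\|_p=1$.
\item $Q^{(2)}(\Mc)$ is defined likewise, with the condition $u\in L^2$ replaced
by $\mu\|u\|_\infty^{p-2}\geq\frac{(m-k-2)^2(m-1)}{8(m-2)}$.
\item $\wlm(\Mc)$ is the infimum of all $\lambda>0$ for which
$D\phi=\lambda|\phi|^{q-2}\phi$ has a solution
$\phi\in C^1\cap L^\infty\cap L^2$ with $0<\|\phi\|_q\leq1$.
\end{itemize}
Put $\Qs=4\frac{m-1}{m}(\lm)^2$ and $\wQs=4\frac{m-1}{m}(\wlm)^2$. The numbers
$\sLa_{m,k}$, $\wLa_{m,k}$, $\sLas_{m,k}$ and $\wLas_{m,k}$ are the infima over
$c\in[0,1]$ of $\Q(\Mc)$, $\wQ(\Mc)$, $\Qs(\Mc)$ and $\wQs(\Mc)$, respectively.
The threshold constants of the surgery formulas are
\begin{equation}\label{thresholds}
  \La_{m,k}:=\min\Big\{\wLa_{m,k},\inf_{c\in[0,1]}Q^{(2)}(\Mc)\Big\},\qquad
  \Las_{m,k}:=\wLas_{m,k}.
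\end{equation}

\section{Overview of the results}\label{sec_results}

\begin{theorem}\label{main}
Let $m\geq3$ and $k\geq0$.
\begin{itemize}
\item[(i)] If $k\leq m-2$, then
$\sLas_{m,k}=\wLas_{m,k}=\Las_{m,k}\geq\sLa_{m,k}$.
\item[(ii)] If $k\leq m-3$, then $\sLa_{m,k}=\wLa_{m,k}$.
\item[(iii)] If $k\leq m-4$ or $k\leq m-3\leq3$, then
\[ \sLas_{m,k}=\wLas_{m,k}=\Las_{m,k}\geq\sLa_{m,k}=\wLa_{m,k}=\La_{m,k}. \]
\end{itemize}
\end{theorem}

Part (iii) is \cite[Thm.~3.1]{AG}. Part (i) is proved there as well, and so is
(ii) under the assumptions of (iii). The remaining case $k=m-3\geq4$ of (ii)
needs no extra work here.

Corollaries~\ref{cor_scalar}, \ref{cor_spin} and~\ref{cor_hijazi} show that a
solution cannot do better than the test functions. Corollary~\ref{cor_exist}
gives the converse after taking the infimum over $c$. We never have to decide
whether a maximizing sequence concentrates at a point: if it does, the explicit
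solution on $\mM_1$ is already good enough.

\section{Cut-off arguments}\label{sec_cut}

\begin{lemma}[Liouville lemma]\label{liouville}
Let $\beta>0$ and $2\leq t<\infty$ with $k(1-\frac2t)\leq2\beta$. Suppose that
$h\in L^t(\Mc)$ satisfies $\beta\|\eta h\|_2\leq\|h\,\d\eta\|_2$ for all
compactly supported Lipschitz functions $\eta$. Then $h=0$.
\end{lemma}

\begin{proof}
For $0<R_0<R$ let $\eta=e^{-\beta\max\{\rho,R_0\}}$ where $\rho\leq R$, and
$\eta=e^{-\beta R}(R+1-\rho)_+$ elsewhere. On $\{R_0<\rho<R\}$ we have
$|\d\eta|=\beta\eta$, so this region cancels from the squared inequality. By
H\"older's inequality and \eqref{shell}, what remains gives
\[ \beta^2e^{-2\beta R_0}\int_{\{\rho<R_0\}}h^2
   \leq e^{-2\beta R}\int_{A_R}h^2
   \leq Ce^{(k(1-2/t)-2\beta)R}\,\|h\|_{L^t(A_R)}^2
   \leq C\|h\|_{L^t(A_R)}^2 . \]
The right hand side tends to $0$ as $R\to\infty$, and $R_0$ was arbitrary.
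\end{proof}

\begin{proposition}\label{subsol}
Let $X=\R^m$, or let $X=\Mc$ with $k\leq m-3$. Let $u\geq0$ be continuous on $X$
with $0<\|u\|_p\leq1$. Assume that on $\{u>0\}$ it is $C^2$ and satisfies
$Lu\leq\mu u^{p-1}$ for some $\mu\in\R$. If $X=\Mc$, assume also that
\begin{equation}\label{cond}
  u\in L^t\quad\text{for some $t\in[2,\infty)$ with}\quad
  k\Big(1-\frac2t\Big)\leq n-1 .
\end{equation}
Then $\mu\geq\Q(X)$.
\end{proposition}

\begin{proof}
The assumptions persist when $\mu$ is increased, and $\Q(X)>0$. So it suffices
to treat $\mu>0$. Put $w=G(\mu u^{p-1})\geq0$. This function is $C^1$ by
\eqref{inner}. It is positive by the strong maximum principle
\cite[Thm.~8.19]{GT}, since $w\not\equiv0$ and $(a\Delta+|\scal|)w\geq Lw\geq0$.

We claim that $h:=(u-w)_+$ vanishes. Its support lies in
$\{u\geq w\}\subset\{u>0\}$, where $L(u-w)\leq0$. In particular $h$ is locally
Lipschitz. Testing with $\eta^2h$, for $\eta$ Lipschitz with compact support,
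gives
\[ 0\geq\int\big(a\langle\d h,\d(\eta^2h)\rangle+\scal\,\eta^2h^2\big)
   =E(\eta h)-a\|h\,\d\eta\|_2^2 . \]
Note that $0\leq h\leq u$. On $\Mc$ the claim now follows from Lemma~\ref{gap}
and Lemma~\ref{liouville} with $\beta=\frac{n-1}{2}$. On $\R^m$ take
$\eta=\min\{1,(2-|x|/R)_+\}$. Then $\|\d\eta\|_m$ does not depend on $R$, and
the claim follows from
\[ \Q(\R^m)\|\eta h\|_p^2\leq a\|\d\eta\|_m^2\,\|h\|_{L^p(\{|x|>R\})}^2\to0
   \qquad\text{as } R\to\infty. \]

Thus $u\leq w$. Therefore $\|u\|_p^{p-1}\leq\|u\|_p\leq\|w\|_p$ and
\[ \Q(X)\|w\|_p^2\leq E(w)=\mu\int u^{p-1}w\leq\mu\|u\|_p^{p-1}\|w\|_p
   \leq\mu\|w\|_p^2 . \qedhere \]
\end{proof}

\begin{corollary}\label{cor_scalar}
If $k\leq m-3$, then $\Q(\Mc)\leq\wQ(\Mc)$. If $k\leq m-4$ or $k\leq m-3\leq3$,
then also $\Q(\Mc)\leq Q^{(2)}(\Mc)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{subsol} with $t=2$ and with $t=p$, respectively. For
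$t=p$ the inequality in \eqref{cond} reads $2k\leq m(m-k-2)$. It holds if
$k\leq m-4$, and for $k=m-3$ it is equivalent to $m\leq6$.
\end{proof}

\begin{remark}
Condition \eqref{cond} cannot be dropped. For $k=m-3\geq4$ there is a positive
function $u\in L^p(\mM_1)$ with $Lu=0$, see \cite[Sect.~4]{ADHsq}.
\end{remark}

\begin{corollary}\label{cor_spin}
If $k\leq m-2$, then $\Qs(\Mc)\leq\wQs(\Mc)$.
\end{corollary}

\begin{proof}
Let $\psi\in L^q$ with $D\psi=0$ weakly. Then $\psi$ is smooth and
$D(\eta\psi)=\d\eta\cdot\psi$. By Lemma~\ref{gap} we can apply
Lemma~\ref{liouville} with $h=|\psi|$, $\beta=\frac n2$ and $t=q$, since
$k(1-\frac2q)=\frac km<n$. Hence $D$ has no kernel in $L^q$. By the Hahn--Banach
theorem, $D(C_c^\infty)$ is therefore dense in $L^{q^*}$.

Now let $D\phi=\lambda|\phi|^{q-2}\phi$ with $\lambda>0$ and
$0<\|\phi\|_q\leq1$. Then $D\phi\in L^{q^*}$. The spinor $\phi-GD\phi\in L^q$ is
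harmonic, so $\phi=GD\phi$. Choose $\phi_j\in C_c^\infty$ with
$D\phi_j\to D\phi$ in $L^{q^*}$. Then $\phi_j=GD\phi_j\to\phi$ in $L^q$, and
\[ \lm(\Mc)\leq\lim_{j\to\infty}\frac{\|D\phi_j\|_{q^*}^2}{(D\phi_j,\phi_j)}
   =\frac{\lambda^2\|\phi\|_q^{2q-2}}{\lambda\|\phi\|_q^q}\leq\lambda .
   \qedhere \]
\end{proof}

\section{The Hijazi inequality}\label{sec_hijazi}

The following computation is known, cf.\ \cite[Prop.~3.4]{CGH} and
\cite[Sect.~9]{AG}. We need it only away from the zeros of the spinor, as
Proposition~\ref{subsol} asks for no inequality at the zeros.

\begin{lemma}\label{kato}
Let $\phi\in C^1$ solve $D\phi=\lambda|\phi|^{q-2}\phi$, and put
$u=|\phi|^{\frac{m-2}{m-1}}$. Then $u^p=|\phi|^q$, and
\[ Lu\leq4\frac{m-1}{m}\lambda^2u^{p-1}\qquad\text{on }\{u>0\}. \]
\end{lemma}

\begin{proof}
On this set $\phi$, $v:=|\phi|$ and $f:=\lambda v^{q-2}$ are smooth, and
$D\phi=f\phi$. At a given point choose an orthonormal basis $(e_i)$ with
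$\d v(e_1)=|\d v|$, and put $T_i=\nabla_{e_i}\phi+\frac fm e_i\cdot\phi$. Since
Clifford multiplication is skew-symmetric,
\[ \sum_i e_i\cdot T_i=0,\qquad \sum_i|T_i|^2=|\nabla\phi|^2-\frac{f^2}{m}v^2,
   \qquad \langle T_1,\phi\rangle=v|\d v| . \]
The first identity gives $|T_1|^2\leq(m-1)\sum_{i\geq2}|T_i|^2$, and the third
gives $|\d v|\leq|T_1|$. Hence
$|\nabla\phi|^2\geq\frac{f^2}{m}v^2+\frac{m}{m-1}|\d v|^2$. Moreover
$\langle D^2\phi,\phi\rangle=\langle f^2\phi+\d f\cdot\phi,\phi\rangle=f^2v^2$.
The Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\frac{\scal}{4}$ now
yields
\[ v\Delta v-|\d v|^2=\langle\nabla^*\nabla\phi,\phi\rangle-|\nabla\phi|^2
   \leq\Big(\frac{m-1}{m}f^2-\frac{\scal}{4}\Big)v^2-\frac{m}{m-1}|\d v|^2 . \]
As $u=v^{4/a}$ and $1-\frac4a=\frac1{m-1}$, we obtain
\[ a\Delta u=\frac{4u}{v^2}\Big(v\Delta v+\frac{|\d v|^2}{m-1}\Big)
   \leq\Big(4\frac{m-1}{m}f^2-\scal\Big)u . \]
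Finally, $f^2=\lambda^2u^{p-2}$.
\end{proof}

\begin{corollary}\label{cor_hijazi}
If $k\leq m-2$, then $\wLas_{m,k}\geq\sLa_{m,k}$.
\end{corollary}

\begin{proof}
Let $k\leq m-3$, and let $\phi$ be as in the definition of $\wlm(\Mc)$. Since
$\phi\in L^2$, the function $u$ of Lemma~\ref{kato} is in $L^t$ for
$t=2\frac{m-1}{m-2}$. Here $k(1-\frac2t)=\frac{k}{m-1}<1\leq n-1$, so
Proposition~\ref{subsol} gives $\wQs(\Mc)\geq\Q(\Mc)$.

Let $k=m-2$ and $0\neq v\in C_c^\infty(\R^{m-1})$. On
$\mM_0=\R^{m-1}\times\mS^1$ the functions $v_R(x,y)=v(x/R)$ satisfy
$E(v_R)/\|v_R\|_p^2=CR^{-2/m}$. Thus $\sLa_{m,m-2}\leq0\leq\wLas_{m,m-2}$.
\end{proof}

\section{\texorpdfstring{The model space $\mM_1$}{The model space for c=1}}
\label{sec_one}

\begin{lemma}\label{one}
We have $\wQ(\mM_1)\leq\Q(\R^m)$ for $k\leq m-3$, and $\wQs(\mM_1)\leq\Q(\R^m)$
for $k\leq m-2$.
\end{lemma}

\begin{proof}
Let $(\rho,\xi)$ be polar coordinates on $\mH_1^{k+1}$. The map
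$(\rho,\xi,y)\mapsto(\xi\tanh\rho,\,y/\cosh\rho)$ identifies $\mM_1$ with
$\mS^m\setminus\mS^k$, and $g$ with $\cosh^2\!\rho$ times the round metric. The
spin structures agree: $\mM_1$ is simply connected if $n\geq2$, and if $n=1$ the
circle $\{\rho=0\}$ bounds a hemisphere of a totally geodesic $\mS^2$.

On $\mS^m$, equation \eqref{EL} has a solution $\psi$ of constant length with
$\|\psi\|_r=1$. For $P=L$ it is a positive constant, and $\kappa=\Q(\R^m)$ by
\eqref{sobolev}. For $P=D$ it is a Killing spinor with $D\psi=\frac m2\psi$, so
$\kappa=\frac m2\vol(\mS^m)^{1/m}$ and $4\frac{m-1}{m}\kappa^2=\Q(\R^m)$. By the
conformal covariance of $P$, $(\cosh\rho)^{-(m-\ell)/2}\psi$ solves \eqref{EL}
on $\mM_1$ with the same $\kappa$ and the same $L^r$-norm. It is smooth and
bounded, and by \eqref{shell} it is in $L^2$ if $k<m-\ell$.
\end{proof}

\section{Solutions of the variational problems}\label{sec_exist}

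\begin{proposition}\label{exist}
Let $P=D$ and $\nu=\lm(\Mc)$, or let $P=L$, $k\leq m-3$ and $\nu=\Q(\Mc)$. Then
for some $\kappa\in(0,\nu]$ equation \eqref{EL} has a solution $\psi$ in
$C^\ell\cap L^\infty\cap L^2$ on $\Mc$, or a solution $\psi$ in $C^\ell$ on
$\R^m$. If $P=L$, then $\psi\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The dual problem.} Put
$K=\sup\{(Gf,f):\|f\|_{r^*}\leq1\}<\infty$. We claim that $K\geq1/\nu$, so that
$\kappa:=1/K$ lies in $(0,\nu]$. For $P=D$ take $f=D\phi$ with
$\phi\in C_c^\infty$ to get $(D\phi,\phi)\leq K\|D\phi\|_{q^*}^2$. For $P=L$ take
$v\in C_c^\infty$ with $\|v\|_p=1$ and $f=|v|^{p-2}v$. Then the Cauchy--Schwarz
inequality for $E$ gives $1=(f,v)^2\leq E(Gf)E(v)\leq KE(v)$.

\smallskip
\emph{Step 2: Compact approximations.} Let $\chi_j=(1-\rho/j)_+$ and
$\Omega_j=\{\rho<j\}$. Choose exponents $s=s_j\in(2,r)$ tending to $r$ so fast
that $\vol(\Omega_j)^{1/s-1/r}\to1$, and put
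\[ K_j=\sup\big\{(G(\chi_jf),\chi_jf):\|f\|_{L^{s^*}(\Omega_j)}\leq1\big\}. \]
H\"older's inequality gives $\limsup K_j\leq K$. Testing with multiples of a
fixed $f\in C_c^\infty$ gives $\liminf K_j\geq K$. So $K_j\to K>0$. From now on
$j$ is large, and $C$ does not depend on $j$.

By Lemma~\ref{green} and \eqref{inner}, $G$ maps $L^{s^*}(\Omega_j)$ boundedly
to $W^{\ell,r^*}(\Omega_j)$. This space embeds compactly into $L^s(\Omega_j)$,
as $s<r$. Hence $K_j$ is attained by some $f_j$ of norm one. For $P=L$ we can
take $f_j\geq0$, because $|Gf|\leq G|f|$. Put $\phi_j=K_j^{-1}G(\chi_jf_j)$. The
Euler--Lagrange equation is $\chi_j\phi_j=|f_j|^{s^*-2}f_j$, that is,
$f_j=|\chi_j\phi_j|^{s-2}\chi_j\phi_j$. With $V_j:=\chi_j^s|\phi_j|^{s-2}$ we
therefore have
\begin{equation}\label{approx}
  K_j\phi_j=G(V_j\phi_j),\qquad \int V_j|\phi_j|^2=1,\qquad \|\phi_j\|_r\leq C .
\end{equation}

Each $\phi_j$ is continuous. Indeed, if $\phi_j\in L^t_{\rm loc}$ with
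$r\leq t<\infty$, then $\phi_j\in W^{\ell,t/(s-1)}_{\rm loc}$, and
$\frac{s-1}{t}-\frac\ell m\leq\frac1t-(1-\frac sr)$. So each application of the
Sobolev embedding lowers $1/t$ by a fixed amount, and finitely many steps give
continuity.

Thus $V_j$ attains its maximum $b_j$ at some point $x_j$. As $G$ is bounded on
$L^2$, \eqref{approx} implies
\begin{equation}\label{ltwo}
  \|\phi_j\|_2^2\leq C\int V_j^2|\phi_j|^2\leq Cb_j,\qquad\text{and hence}\qquad
  1\leq b_j\|\phi_j\|_2^2\leq Cb_j^2 .
\end{equation}
Passing to a subsequence, we may assume $b_j\to b\in(0,\infty]$.

\smallskip
\emph{Step 3: The limit.} Put $\delta_j=1$ if $b<\infty$, and
$\delta_j=b_j^{-1/\ell}\leq1$ if $b=\infty$. Let $P_j=\delta_j^\ell P$ be the
operator of the metric $g_j=\delta_j^{-2}g$, and set
\[ \psi_j=\delta_j^{m/r}\phi_j,\qquad \theta_j=\delta_j^{m(1-s/r)}\chi_j^s . \]
Then $\theta_j|\psi_j|^{s-2}=\delta_j^\ell V_j$. These potentials are uniformly
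bounded, and their values at $x_j$ have a positive limit. With respect to $g_j$,
\eqref{approx} gives
\begin{equation}\label{rescaled}
  K_jP_j\psi_j=\theta_j|\psi_j|^{s-2}\psi_j,\qquad
  \int\theta_j|\psi_j|^s=1,\qquad \|\psi_j\|_r\leq C .
\end{equation}
In particular $|P_j\psi_j|\leq C|\psi_j|$. The metrics $g_j$ have uniformly
bounded geometry. So finitely many applications of \eqref{inner} and the Sobolev
embedding bound $\psi_j$ in $C^{0,1/2}$ on all unit balls, uniformly in $j$.

If $b<\infty$, let $X=\Mc$ and move $x_j$ to a fixed point $o$ by an isometry.
If $b=\infty$, let $X=\R^m$ and $o=0$, and use $g_j$-normal coordinates at
$x_j$, with the spinor bundle trivialized by radial parallel transport. In both
cases the coefficients of $P_j$ converge smoothly on compact sets to those of
$P$ on $X$. The functions $\theta_j$ take values in $[0,1]$ and have Lipschitz
constant at most $r/j$. So along a subsequence, uniformly on compact subsets of
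$X$, $\theta_j$ converges to a constant $\theta\in[0,1]$ and $\psi_j$ converges
to a bounded continuous $\psi_\infty$. From \eqref{rescaled} and Fatou's lemma,
\[ P\psi_\infty=\kappa\theta|\psi_\infty|^{r-2}\psi_\infty\ \text{ weakly},
   \qquad \theta\int_X|\psi_\infty|^r\leq1 . \]
By the choice of $x_j$ we have $\theta|\psi_\infty(o)|^{r-2}>0$. Hence
$\psi=\theta^{1/(r-2)}\psi_\infty$ satisfies
$0<\|\psi\|_r^r\leq\theta^{2/(r-2)}\leq1$ and solves \eqref{EL}. It is $C^\ell$,
and it is nonnegative if $P=L$. If $X=\Mc$, then $\psi\in L^2$ by \eqref{ltwo}
and Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor_exist}
We have $\wLa_{m,k}\leq\sLa_{m,k}$ for $k\leq m-3$, and
$\wLas_{m,k}\leq\sLas_{m,k}$ for $k\leq m-2$.
\end{corollary}

\begin{proof}
Fix $c\in[0,1]$ and take $\kappa$ and $\psi$ from Proposition~\ref{exist}.

Let $P=L$. If $\psi$ is a solution on $\Mc$, then $\psi/\|\psi\|_p$ shows that
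$\wQ(\Mc)\leq\kappa\|\psi\|_p^{p-2}\leq\kappa$. If it is a solution on $\R^m$,
then $\wQ(\mM_1)\leq\Q(\R^m)\leq\kappa$ by Lemma~\ref{one} and
Proposition~\ref{subsol}. In either case $\wLa_{m,k}\leq\kappa\leq\Q(\Mc)$.

Let $P=D$ and $\mu=4\frac{m-1}{m}\kappa^2$. If $\psi$ is a solution on $\Mc$,
then $\wQs(\Mc)\leq\mu$ by definition. If it is a solution on $\R^m$, then
$\wQs(\mM_1)\leq\Q(\R^m)\leq\mu$ by Lemma~\ref{one}, Lemma~\ref{kato} and
Proposition~\ref{subsol}. In either case $\wLas_{m,k}\leq\mu\leq\Qs(\Mc)$.

Now take the infimum over $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from \eqref{thresholds} and Corollaries~\ref{cor_spin},
\ref{cor_hijazi} and~\ref{cor_exist}. Part (ii) follows from
Corollaries~\ref{cor_scalar} and~\ref{cor_exist}. Under the assumptions of
(iii), Corollary~\ref{cor_scalar} and (ii) give
$\inf_cQ^{(2)}(\Mc)\geq\sLa_{m,k}=\wLa_{m,k}$. So $\La_{m,k}=\wLa_{m,k}$ by
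\eqref{thresholds}, and together with (i) and (ii) this proves (iii).
\end{proof}

\end{document}
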